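\documentclass[peerreview,a4paper,12pt]{IEEEtran}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{mydef}{Definition}
\newtheorem{mycor}{Corollary}
\newtheorem{myprop}{Proposition}
\newtheorem{mythe}{Theorem}
\newtheorem{mylem}{Lemma}
\newtheorem{mynot}{Notation}
\newtheorem{myrem}{Remark}
\newtheorem{myex}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\sloppy

\title{The Maximal-Error Capacity of Linear Codes on Binary-Input Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest rate at which a binary linear code can deliver every one of its messages reliably is determined for all binary-input discrete memoryless channels. It equals $1-\max H(X|Y)$, where the maximum is over the input distributions, and cosets of linear codes do no better. This settles, for binary inputs, the maximal-error case of the algebraic capacity problem studied by Ahlswede and by Ahlswede and Gemma in 1971. The rate is strictly below the average-error capacity of the same codes unless the uniform input achieves Shannon's capacity. We also prove the strong converse, and we find the dispersion with a remainder of $O(\log n)$, where $n$ is the block length. The converse follows from an inequality for the posterior probability of an arbitrary affine subspace. Over larger fields, we prove the analogous formula on an open set of channels, and we show that it fails for some ternary channels.
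\end{abstract}

\section{Introduction}

Linear codes were shown by Elias \cite{Elias} to achieve the capacity of the binary symmetric channel, and Dobrushin \cite{Dobrushin} extended this to a class of symmetric channels over finite fields. On these channels it does not matter whether the error probability is averaged or maximized over the messages, because all the codewords of a linear code behave alike. For unrestricted codes it does not matter on any channel, because the worse half of the codewords can be discarded. Neither argument applies to a linear code on an asymmetric channel: the codewords behave differently, and discarding the bad ones destroys linearity.

Ahlswede \cite{Ahlswede} proved that linear codes do not achieve Shannon's capacity in general, and he initiated the study of the capacities of algebraic classes of codes. When the codewords form a linear space and the decoder is arbitrary, the rate is bounded by the symmetric capacity $I(W)$, i.e., the mutual information of the channel $W$ under a uniform input. Ahlswede and Gemma \cite{AG1} showed that this bound is the capacity under the average error criterion, for linear codes in the binary case and for their cosets in general (see also \cite[Section 6.2]{Gallager}). They also showed by an example that their result fails under the maximal error criterion. Codes with syndrome decoding were studied in \cite{AG2}. Later work on asymmetric channels has mostly aimed at Shannon's capacity by giving up linearity of the transmitted codebook; see \cite{MHU}. To our knowledge, the maximal-error capacity of linear codes has remained undetermined, even for the Z-channel.

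In this paper, we determine it for every channel with a binary input. Let $H^*$ be the maximum of $H(X|Y)$ over all input distributions. We show that, apart from two trivial kinds of channels, the largest linear code of length $n$ and maximal error probability $\epsilon$ has dimension
$$n(1-H^*)+\sqrt{nV^*}\,\Phi^{-1}(\epsilon)+O(\log n).$$
Here $\Phi$ is the standard normal distribution function, and $V^*$ is the variance of $\log\Prob(X|Y)$ under the maximizing input. The same holds for cosets. The expansion has the form known for unrestricted codes \cite{Strassen,PPV}, but both constants come from the input that maximizes the equivocation instead of the mutual information.

The number $H^*$ is familiar from source coding. It is the syndrome rate needed for Slepian--Wolf coding with a linear encoder when the distribution of $X$ is unknown \cite{Wyner,Csiszar}. It follows easily that a code of rate above $1-H^*$ has \emph{some} bad coset. The difficulty is that the designer needs only one good coset, and this coset may contain exponentially fewer words of the troublesome weights than an average one. We prove that whatever a coset gains in this way, it loses through the dependence that it creates among the channel outputs.

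The proof is an induction on the coordinates, in which one use of the channel is compared with an erasure-like observation. Comparisons of noise with erasures were developed by Samorodnitsky \cite{Sam} and applied to linear codes on symmetric channels in \cite{HSS} and \cite{Bhatt}. Biased product measures of cosets were studied by Sullivan \cite{Sullivan}. Wu \cite{Wu} recently used an induction on the last coordinate to bound from above the entropy of such a measure conditioned on a coset, and thereby solved a problem of Ancheta and Massey on linear lossy compression. Here we need a lower bound, with an asymmetric channel present, and our erasure-like observation reveals only one of the two input letters. In the direct part, we combine lists in the spirit of \cite{Csiszar} with the linear independence argument of Zyablov and Pinsker \cite{ZP}. A moment of order proportional to $n$ takes the place of expurgation.

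Section 2 contains the definitions and some elementary facts. The inequality for cosets is proved in section 3, and the converse is deduced from it in section 4. The codes are constructed in section 5, where the main theorem is stated. Section 6 deals with larger fields, for which our answer is only partial. The Z-channel is worked out in section 7.

\section{Preliminaries}

Throughout, $W:\F_q\rightarrow\mathcal{Y}$ is a discrete memoryless channel, and every letter of the finite set $\mathcal{Y}$ has positive probability under some input. The distributions $W_x=W(\cdot|x)$ are called the \emph{rows} of $W$. Entropies and $\log$ are in base 2, and $|\bx|$ is the Hamming weight of $\bx$.

\subsection{Codes}

\begin{mydef}
A \emph{coset} of length $n$ is a non-empty affine subspace $A$ of $\F_q^n$. Its \emph{redundancy} is $n-\dim A$ and its \emph{rate} is $\frac1n\log|A|$. Its \emph{maximal error probability} is
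$$\min_{g:\mathcal{Y}^n\rightarrow A}\;\max_{\bx\in A}\;W^n\big(\{\by:g(\by)\neq\bx\}\,\big|\,\bx\big).$$
A \emph{linear code} is a coset that contains $0$.
\end{mydef}

\begin{mydef}
$M_{\mathrm{lin}}(n,\epsilon)$ is the largest size of a linear code of length $n$ whose maximal error probability is at most $\epsilon$. $C_{\mathrm{lin}}(W)$ is the supremum of the limiting rates of sequences of linear codes whose lengths tend to infinity and whose maximal error probabilities tend to zero. $M_{\mathrm{cos}}(n,\epsilon)$ and $C_{\mathrm{cos}}(W)$ are defined in the same way with cosets.
\end{mydef}

Besides the inequalities of Fano, Pinsker and Hoeffding, we use the following form of the Berry--Esseen theorem.

\begin{mythe}
\label{theBE}
(\cite[Section XVI.5]{Feller}) Let $\xi_1,\ldots,\xi_n$ be independent, with $|\xi_i-\E\xi_i|\leq b$ for all $i$ and with total variance $\sigma^2>0$. Then $\big|\Prob\big(\sum_i(\xi_i-\E\xi_i)\leq z\sigma\big)-\Phi(z)\big|\leq 6b/\sigma$ for all $z$.
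\end{mythe}

\subsection{The maximal equivocation}

\begin{mynot}
For an input distribution $w$, let $(X,Y)$ have the law $w(x)W(y|x)$. We write $wW$ for the law of $Y$ and $Q_w(x|y)$ for the posterior law of $X$. We set
$$H(w)=H(X|Y),\qquad H^*=\max_w H(w),\qquad a_x(w)=\E\Big[\log\frac{1}{Q_w(x|Y)}\,\Big|\,X=x\Big].$$
When $q=2$, we identify $w$ with $p=w(1)$.
\end{mynot}

\begin{myrem}
\label{remEq}
We have $H(w)=\sum_x w(x)a_x(w)$. If $w$ has full support, direct differentiation shows that moving mass from $x'$ to $x$ changes $H$ at the rate $a_x(w)-a_{x'}(w)$. Hence a maximizer of full support satisfies $a_x(w)=H^*$ for every $x$.
\end{myrem}

\begin{mydef}
A binary-input channel is \emph{nondegenerate} if its two rows are different and their supports intersect.
\end{mydef}

\begin{mylem}
\label{lemH}
Let $W$ be nondegenerate. Then $H$ has a unique maximizer $p^*\in(0,1)$, and there is $c>0$ such that $H(p)\leq H^*-c(p-p^*)^2$ for all $p\in[0,1]$. Moreover, $0<H^*<1$, and the variance $V^*$ of $\log Q_{p^*}(X|Y)$ under the input $p^*$ is positive.
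\end{mylem}
\begin{proof}
Put $P_p=pW_1+(1-p)W_0$. For $0<p<1$ we have
\begin{align*}
(\ln 2)H''(p)&=-\frac{1}{p(1-p)}+\sum_y\frac{(W_1(y)-W_0(y))^2}{P_p(y)}\\
&=-\frac{1}{p(1-p)}\sum_y\frac{W_0(y)W_1(y)}{P_p(y)}\leq-4\sum_y\min\{W_0(y),W_1(y)\}<0,
\end{align*}
where the second equality uses $p(1-p)(W_1-W_0)^2+W_0W_1=P_pP_{1-p}$. Since $H(0)=H(1)=0$, the first assertions and $H^*>0$ follow. The equality $H^*=1$ would make $X$ uniform and independent of $Y$, and then the rows would be equal.

If $V^*=0$, then $Q_{p^*}(x|y)=2^{-H^*}$ whenever $W(y|x)>0$. A letter $y$ that lies in both supports then gives $2\cdot2^{-H^*}=1$, which contradicts $H^*<1$.
\end{proof}

\subsection{Conditioning on a coset}

Fix an input distribution $w$ of full support and write $Q=Q_w$. Let $(\bX,\bY)$ consist of $n$ independent copies of $(X,Y)$.

\begin{mydef}
For a coset $A$ of redundancy $r$, we define
$$f_A(\by)=q^r\,\Prob(\bX\in A\,|\,\bY=\by)=\frac{1}{|A|}\sum_{\bx\in A}\prod_{i=1}^n q\,Q(x_i|y_i).$$
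When $n=0$, we take $f_A=1$. We also define $L(\bx,\by)=\sum_{i}\log\frac{1}{Q(x_i|y_i)}$.
\end{mydef}

Given $\bX\in A$, the vector $\bY$ is still the output of $W^n$ for the input $\bX$, and $f_A(\bY)>0$ almost surely. By Bayes' rule, for every $\bx\in A$ and every function $\xi$,
\begin{equation}
\label{eqBayes}
\Prob(\bX=\bx\,|\,\bY=\by,\bX\in A)=\frac{q^r\,2^{-L(\bx,\by)}}{f_A(\by)},\qquad \E[\xi(\bY)\,|\,\bX\in A]=\frac{\E[f_A(\bY)\xi(\bY)]}{\E f_A(\bY)}.
\end{equation}
If $w$ maximizes $H$, then remark \ref{remEq} gives $\E[L(\bX,\bY)|\bX=\bx]=nH^*$ for every $\bx$. In that case,
\begin{equation}
\label{eqEnt}
H(\bX|\bY,\bX\in A)=nH^*-r\log q+\E[\log f_A(\bY)\,|\,\bX\in A].
\end{equation}

The next lemma is the only place where the converse uses the algebraic structure of $A$.

\begin{mylem}
\label{lemRec}
Let $A$ be a coset of length $n\geq1$. Let $\bar A$ be its projection on the first $n-1$ coordinates, and let $A_x=\{\bx':(\bx',x)\in A\}$. Then $\bar A$ is a coset, and one of the following holds.
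\begin{itemize}
\item[(i)] $A=\bar A\times\{b\}$ for some $b\in\F_q$, and $f_A(\by',y)=f_{\bar A}(\by')\cdot qQ(b|y)$.
\item[(ii)] Every $A_x$ is a coset, and
$$f_A(\by',y)=\sum_x Q(x|y)f_{A_x}(\by'),\qquad f_{\bar A}=\frac1q\sum_x f_{A_x}.$$
\end{itemize}
\end{mylem}
\begin{proof}
The last coordinate is an affine function on $A$. If it is constant, we get (i). Otherwise, all the sets $A_x$ are cosets of size $|A|/q$, which gives the first formula of (ii). The projection maps the uniform distribution on $A$ to the uniform distribution on $\bar A$, which gives the second.
\end{proof}

\section{Posterior probability of a coset}

In this section and the next one, $W$ is a nondegenerate binary-input channel and $w$ is the maximizer $p^*$. Exchanging the two input letters maps cosets to cosets, so we may assume that $p^*\geq\frac12$.

\begin{mynot}
We set $m(y)=Q(1|y)-Q(0|y)$, $\mu=\E\,m(Y)=2p^*-1\in[0,1)$, and
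$$S(\by)=\sum_{i=1}^n\big(m(y_i)-\mu\big).$$
We write $m$ for the random variable $m(Y)$. Note that $1+m=2Q(1|Y)$ and $1-m=2Q(0|Y)$.
\end{mynot}

This section is devoted to the following inequality.

\begin{mythe}
\label{theCoset}
There exist $s\in(0,1)$, $\lambda_0>0$ and $K>0$, depending only on $W$, such that for every $n$, every coset $A\subset\F_2^n$ and every $|\lambda|\leq\lambda_0$,
$$\E\Big[f_A(\bY)^{-s}\,e^{\lambda S(\bY)}\,\Big|\,\bX\in A\Big]\leq e^{K\lambda^2n}.$$
\end{mythe}

\begin{myrem}
Take $\lambda=0$ first. The prior probability of $A$ may be exponentially smaller than $2^{-r}$. The theorem says that, when $\bX$ does lie in $A$, the output raises this probability to at least about $2^{-r}$. The factor $e^{\lambda S}$ says that the posterior probability is larger still when the output has atypical statistics. This factor is needed only for the dispersion.
\end{myrem}

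The proof rests on three lemmas about a single use of the channel.

\begin{mylem}
\label{lemOne}
We have $\E m^2>\mu$. Moreover, there is $s\in(0,1)$ such that, with $\theta=1-s$,
\begin{equation}
\label{eqOne}
\E\big[(2Q(b|Y))^{\theta}\big]<2w(b)\qquad\text{for } b=0,1.
\end{equation}
\end{mylem}
\begin{proof}
By Jensen's inequality and remark \ref{remEq}, $\E[Q(0|Y)|X=0]\geq2^{-a_0(w)}=2^{-H^*}>\frac12$. Therefore,
$$\E m^2-\mu=-\E[m(1-m)]=-2w(0)\,\E[m|X=0]=2w(0)\big(2\,\E[Q(0|Y)|X=0]-1\big)>0.$$
The left side of \eqref{eqOne} equals $2w(b)\,\E[(2Q(b|Y))^{-s}|X=b]$. This conditional expectation is $1$ at $s=0$, and its derivative there is $(H^*-1)\ln2<0$. So every small enough $s>0$ works.
\end{proof}

We fix such $s$ and $\theta$, and we define $N(t)=\mu(1+t)^\theta+1-\mu$ for $t\in[-1,1]$.

\begin{mylem}
\label{lemPsi}
There is $\kappa>0$ such that $\E(1+mt)^\theta\leq N(t)-\kappa t^2$ for all $t\in[-1,1]$.
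\end{mylem}
\begin{proof}
The function $\psi(t)=N(t)-\E(1+mt)^\theta$ is continuous on $[-1,1]$ and smooth on $(-1,1)$. It satisfies $\psi(0)=\psi'(0)=0$ and
$$\psi''(t)=\theta(1-\theta)(1+t)^{\theta-2}\left(\E\bigg[m^2\Big(\frac{1+t}{1+mt}\Big)^{2-\theta}\bigg]-\mu\right).$$
The derivative of $\frac{1+t}{1+mt}$ with respect to $t$ is $\frac{1-m}{(1+mt)^2}\geq0$. Hence the last factor is nondecreasing in $t$. It is positive at $t=0$ by lemma \ref{lemOne}. So there is $t_0\in[-1,0)$ such that $\psi''>0$ on $(t_0,1)$ and $\psi''\leq0$ on $(-1,t_0)$.

Strict convexity gives $\psi>0$ on $[t_0,1]\setminus\{0\}$. By \eqref{eqOne},
$$\psi(-1)=2w(0)-\E\big[(2Q(0|Y))^\theta\big]>0.$$
On $[-1,t_0]$, the function $\psi$ is thus concave and positive at both ends, so it is positive. Finally, $\psi(t)/t^2$ tends to $\psi''(0)/2>0$ as $t\rightarrow0$. It therefore extends to a positive continuous function on $[-1,1]$, and we let $\kappa$ be its minimum.
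\end{proof}

\begin{mylem}
\label{lemTilt}
There exist $\lambda_0>0$ and $K>0$ such that for all $|\lambda|\leq\lambda_0$, $b\in\F_2$ and $t\in[-1,1]$,
\begin{align}
\E\big[e^{\lambda(m-\mu)}(2Q(b|Y))^\theta\big]&\leq2w(b),\label{eqT1}\\
\E\big[e^{\lambda(m-\mu)}(1+mt)^\theta\big]&\leq e^{K\lambda^2}N(t).\label{eqT2}
\end{align}
\end{mylem}
\begin{proof}
Since \eqref{eqOne} is strict, \eqref{eqT1} holds for some $\lambda_0\in(0,\frac12]$ by continuity. Put $\xi=e^{\lambda(m-\mu)}-1$. We have $|m-\mu|\leq2$ and $\E(m-\mu)=0$, so $|\xi|\leq4|\lambda|$ and $\E\xi\leq4\lambda^2$. We also have $|(1+mt)^\theta-1|\leq|t|$. By lemma \ref{lemPsi},
\begin{align*}
\E\big[(1+\xi)(1+mt)^\theta\big]&=\E(1+mt)^\theta+\E\xi+\E\big[\xi\big((1+mt)^\theta-1\big)\big]\\
&\leq N(t)-\kappa t^2+4\lambda^2+4|\lambda||t|\leq N(t)+\Big(4+\frac4\kappa\Big)\lambda^2.
\end{align*}
As $N(t)\geq1-\mu$, we can take $K=(4+4/\kappa)/(1-\mu)$.
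\end{proof}

\begin{proof}[Proof of theorem \ref{theCoset}]
Define the unconditional expectations
$$F(A)=\E\big[f_A(\bY)^\theta e^{\lambda S(\bY)}\big],\qquad G(A)=\E f_A(\bY).$$
By \eqref{eqBayes}, we have to show that $F(A)\leq e^{K\lambda^2n}G(A)$. We use induction on $n$. Both sides equal $1$ when $n=0$. Let $n\geq1$.

In case (i) of lemma \ref{lemRec}, we have $G(A)=2w(b)G(\bar A)$, and \eqref{eqT1} gives $F(A)\leq2w(b)F(\bar A)$. The claim follows from the induction hypothesis.

In case (ii), fix $\by'\in\mathcal{Y}^{n-1}$. Since $f_{\bar A}$ is the average of the non-negative functions $f_{A_0}$ and $f_{A_1}$, there is $t\in[-1,1]$ such that
$$f_{A_1}(\by')=(1+t)f_{\bar A}(\by'),\qquad f_{A_0}(\by')=(1-t)f_{\bar A}(\by').$$
Then $f_A(\by',y)=(1+m(y)t)f_{\bar A}(\by')$. Averaging over the last output, and using \eqref{eqT2} in the second line, we get
\begin{align*}
\E f_A(\by',Y_n)&=\mu f_{A_1}(\by')+(1-\mu)f_{\bar A}(\by'),\\
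\E\big[e^{\lambda(m(Y_n)-\mu)}f_A(\by',Y_n)^\theta\big]&\leq e^{K\lambda^2}\big(\mu f_{A_1}(\by')^\theta+(1-\mu)f_{\bar A}(\by')^\theta\big).
\end{align*}
We multiply the second line by $e^{\lambda S(\by')}$ and average both lines over $\by'$. This gives
$$G(A)=\mu G(A_1)+(1-\mu)G(\bar A),\qquad F(A)\leq e^{K\lambda^2}\big(\mu F(A_1)+(1-\mu)F(\bar A)\big).$$
The same non-negative weights appear in both relations, and $A_1$ and $\bar A$ are cosets of length $n-1$. The induction hypothesis completes the proof.
\end{proof}

\begin{mycor}
\label{corEnt}
Every coset $A\subset\F_2^n$ of redundancy $r$ satisfies $H(\bX|\bY,\bX\in A)\geq nH^*-r$.
\end{mycor}
\begin{proof}
Theorem \ref{theCoset} with $\lambda=0$ and Jensen's inequality give $\E[\log f_A(\bY)|\bX\in A]\geq0$. Now apply \eqref{eqEnt}.
\end{proof}

On average over the cosets of a linear code, this bound is immediate, since the syndrome has at most $r$ bits. The content of the corollary is that it holds for each coset.

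\section{Converse bound}

A bound on the maximal error probability is a bound on the average error probability under every prior on the codewords. We take as prior the law of $\bX$ given $\bX\in A$. Corollary \ref{corEnt} and Fano's inequality then already give $C_{\mathrm{cos}}(W)\leq1-H^*$. The following theorem is sharper.

\begin{mythe}
\label{theConv}
For every $\epsilon\in(0,1)$,
$$\log M_{\mathrm{cos}}(n,\epsilon)\leq n(1-H^*)+\sqrt{nV^*}\,\Phi^{-1}(\epsilon)+O(\log n).$$
\end{mythe}

We do not know the weight of $\bX$ under our prior. The mean of $L(\bX,\bY)$ does not depend on this weight, but its variance does. The next two lemmas show that any resulting loss is compensated by $\log f_A(\bY)$. We write $\Delta(\bx)=|\bx|-np^*$.

\begin{mylem}
\label{lemL}
For every $z_0>0$ there exist $B,c_1>0$ such that for all $n$, all $\bx\in\F_2^n$ and all $|z|\leq z_0$,
$$\Prob\Big(L(\bX,\bY)\geq nH^*+z\sqrt{nV^*}-B\frac{|\Delta(\bx)|}{\sqrt n}\,\Big|\,\bX=\bx\Big)\geq1-\Phi(z)-\frac{c_1}{\sqrt n}.$$
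\end{mylem}
\begin{proof}
Let $V_b=\Var(\log Q(b|Y)\,|\,X=b)$ and $V(\tau)=\tau V_1+(1-\tau)V_0$. Since $a_0(w)=a_1(w)$, we have $V(p^*)=V^*$. Given $\bX=\bx$, the variable $L(\bX,\bY)$ is a sum of $n$ independent uniformly bounded terms. Its mean is $nH^*$ and its variance is $nV(\tau)$, where $\tau=|\bx|/n$. Choose $\eta>0$ such that $V(\tau)\geq V^*/2$ whenever $|\tau-p^*|\leq\eta$.

Suppose that $|\tau-p^*|\leq\eta$. We have
$$\big|\sqrt{nV(\tau)}-\sqrt{nV^*}\big|\leq\frac{|V_1-V_0|\,|\Delta(\bx)|}{\sqrt{nV^*}}.$$
If $B\geq z_0|V_1-V_0|/\sqrt{V^*}$, the threshold in the statement is at most $nH^*+z\sqrt{nV(\tau)}$, and theorem \ref{theBE} applies.

Suppose that $|\tau-p^*|>\eta$. The threshold is then at most $nH^*-(B\eta-z_0\sqrt{V^*})\sqrt n$. For $B$ large enough, Chebyshev's inequality bounds the probability from below by
$$1-\frac{\max\{V_0,V_1\}}{(B\eta-z_0\sqrt{V^*})^2}\geq\Phi(z_0)\geq1-\Phi(z).\qedhere$$
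\end{proof}

\begin{mylem}
\label{lemF}
For every $B>0$ there exists $c_2>0$ such that for all large $n$ and all cosets $A\subset\F_2^n$,
$$\Prob\Big(\log f_A(\bY)\geq B\frac{|\Delta(\bX)|}{\sqrt n}-c_2\log n\,\Big|\,\bX\in A\Big)\geq1-\frac{c_2}{n}.$$
\end{mylem}
\begin{proof}
All the probabilities in this proof are conditioned on $\bX\in A$. Let
$$d=\E[m|X=1]-\E[m|X=0]=\frac{2\Var(m)}{1-\mu^2},$$
which is a single-letter constant, positive because the rows of $W$ differ. We have $\E[S(\bY)|\bX]=d\,\Delta(\bX)$. By Hoeffding's inequality, except with probability $2/n$,
$$|S(\bY)|\geq d\,|\Delta(\bX)|-\sqrt{2n\ln n}.$$
Put $\beta=sB(\ln2)/d$. For large $n$ we may apply theorem \ref{theCoset} with $\lambda=\pm\beta/\sqrt n$. Adding the two bounds shows that $f_A(\bY)^{-s}e^{\beta|S(\bY)|/\sqrt n}$ has expectation at most $2e^{K\beta^2}$. By Markov's inequality, except with probability $2e^{K\beta^2}/n$,
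$$s\ln f_A(\bY)\geq\frac{\beta|S(\bY)|}{\sqrt n}-\ln n.$$
The lemma follows by combining the last two displays.
\end{proof}

\begin{proof}[Proof of theorem \ref{theConv}]
Let $z_0=|\Phi^{-1}(\epsilon)|+1$, and take $B$, $c_1$ and $c_2$ from the two lemmas. For large $n$, define $z$ by
$$1-\Phi(z)=\epsilon+\frac{c_1+1}{\sqrt n}.$$
Then $z=-\Phi^{-1}(\epsilon)+O(1/\sqrt n)$, and $|z|\leq z_0$. Let $A$ be a coset whose redundancy satisfies
\begin{equation}
\label{eqr}
r\leq nH^*+z\sqrt{nV^*}-(c_2+1)\log n.
\end{equation}
Given $\bX\in A$, lemmas \ref{lemL} and \ref{lemF} show that with probability at least $\epsilon+\frac{1}{\sqrt n}-\frac{c_2}{n}$,
$$L(\bX,\bY)+\log f_A(\bY)\geq nH^*+z\sqrt{nV^*}-c_2\log n\geq r+\log n.$$
On this event, \eqref{eqBayes} shows that the transmitted codeword has posterior probability at most $1/n$.

We finish as in \cite{VerduHan}. For any decoder, the probability of being correct while the transmitted codeword has posterior probability at most $1/n$ is itself at most $1/n$. So the average error probability under our prior is at least $\epsilon+\frac{1}{\sqrt n}-\frac{c_2+1}{n}$, which exceeds $\epsilon$ for large $n$. Hence every coset of maximal error probability at most $\epsilon$ violates \eqref{eqr}. Since $\log|A|=n-r$, the theorem follows.
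\end{proof}

\section{Linear code construction}

We now allow any $q$, and we assume that the rows of $W$ are pairwise different. Then
$$Z=\max_{x\neq x'}\sum_y\sqrt{W(y|x)W(y|x')}<1.$$

\subsection{Decoding}

The decoder uses lists $\mathcal{L}(\by)\subset\F_q^n$ that do not depend on the code. For a coset $A$, it outputs an element $\bx$ of $A\cap\mathcal{L}(\by)$ that maximizes $W^n(\by|\bx)$, or an arbitrary codeword if this intersection is empty. The next proposition shows that one linear code makes this rule work for all the words of $\F_q^n$ at once.

\begin{myprop}
\label{propCode}
For every $\rho>0$, the following holds for all large $n$. Suppose that $|\mathcal{L}(\by)|\leq\Lambda$ for every $\by$, and that $W^n(\{\by:\bx\notin\mathcal{L}(\by)\}|\bx)\leq\epsilon$ for every $\bx\in\F_q^n$. Let $r$ be an integer with $q^r\geq\max\{n^2\Lambda,2^{\rho n}\}$. Then there is a linear code of redundancy at most $r$, every coset of which has maximal error probability at most $\epsilon+\frac1n$.
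\end{myprop}
\begin{proof}
Choose $\delta>0$ such that at most $2^{\rho n/2}$ vectors have weight less than $\delta n$. Choose $\gamma>0$ such that $q^\gamma Z^\delta<1$, and let $k=\lceil\gamma n\rceil$. For large $n$ we have $q^kZ^{\delta n}\leq n^{-2}$. Define
$$\mathcal{R}(\bx,\by)=\big\{\bv:\;|\bv|\geq\delta n,\;\;\bx+\bv\in\mathcal{L}(\by),\;\;W^n(\by|\bx+\bv)\geq W^n(\by|\bx)\big\}.$$
This set has at most $\Lambda$ elements. Moreover, if $\bY$ is the output for the input $\bx$, then every fixed $\bv$ satisfies the Bhattacharyya bound
\begin{equation}
\label{eqBh}
\Prob\big(\bv\in\mathcal{R}(\bx,\bY)\big)\leq Z^{\delta n}.
\end{equation}

Let $T$ be a uniformly random $r\times n$ matrix over $\F_q$. For fixed $\bx$ and $T$, let $e_T(\bx)$ be the probability that $\mathcal{R}(\bx,\bY)$ meets $\ker T$. Let $\bY^1,\ldots,\bY^k$ be independent outputs for the input $\bx$, independent of $T$. Then $\E[e_T(\bx)^k]$ is the probability that all the sets $\mathcal{R}(\bx,\bY^j)$ meet $\ker T$.

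On that event, pick $\bv_j\in\mathcal{R}(\bx,\bY^j)\cap\ker T$ for each $j$. There is $J\subset\{1,\ldots,k\}$ such that $(\bv_j)_{j\in J}$ is a basis of the span of all the $\bv_j$. We apply a union bound over $J$ and over this basis. Fix $J$ and condition on $(\bY^j)_{j\in J}$. Then:
\begin{itemize}
\item There are at most $\Lambda^{|J|}$ linearly independent families $(\bv_j)_{j\in J}$ with $\bv_j\in\mathcal{R}(\bx,\bY^j)$.
\item Each such family lies in $\ker T$ with probability $q^{-r|J|}$.
\item Its span has at most $q^k$ elements. By \eqref{eqBh}, for each $j\notin J$ the set $\mathcal{R}(\bx,\bY^j)$ meets this span with probability at most $q^kZ^{\delta n}$. These events are independent of each other and of $T$.
\end{itemize}
Summing over $J$, we obtain
$$\E\big[e_T(\bx)^k\big]\leq\big(\Lambda q^{-r}+q^kZ^{\delta n}\big)^k\leq(2/n^2)^k.$$
By Markov's inequality, the probability that $e_T(\bx)>\frac1n$ for some $\bx\in\F_q^n$ is at most $q^n(2/n)^{k}$, which tends to zero. The probability that $\ker T$ contains a nonzero vector of weight less than $\delta n$ is at most $2^{-\rho n/2}$. Fix a matrix $T$ for which neither event occurs.

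Let $A$ be a coset of $\ker T$, and let $\bx\in A$ be sent. If the decoder errs and $\bx\in\mathcal{L}(\by)$, then it outputs $\bx+\bv$ for some $\bv\in\mathcal{R}(\bx,\by)\cap\ker T$. So the error probability is at most $\epsilon+e_T(\bx)\leq\epsilon+\frac1n$.
\end{proof}

\subsection{Choice of the lists}

For $\bx\in\F_q^n$ with empirical distribution $\tau$, define
$$\ell(\bx,\by)=\sum_{i=1}^n\log\frac{1}{Q_\tau(x_i|y_i)},$$
with $\ell(\bx,\by)=\infty$ if $W^n(\by|\bx)=0$. For a threshold $\Gamma$, we take $\mathcal{L}(\by)=\{\bx:\ell(\bx,\by)\leq\Gamma\}$. The sum of $2^{-\ell(\bx,\by)}$ over the words $\bx$ with a given empirical distribution is at most $1$. Therefore,
\begin{equation}
\label{eqList}
|\mathcal{L}(\by)|\leq(n+1)^q\,2^\Gamma.
\end{equation}
When $\bx$ is sent, $\ell(\bx,\bY)$ is a sum of $n$ independent terms. Its mean is $nH(\tau)$ and its variance is $nU(\tau)$, where
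$$U(\tau)=\sum_{x:\,\tau(x)>0}\tau(x)\Var\big(\log Q_\tau(x|Y)\,\big|\,X=x\big)\leq q\max_{0<u\leq1}u\log^2u\leq2q.$$

\subsection{Performance of the codes}

\begin{myprop}
\label{propAch}
If the rows of $W$ are pairwise different, then $C_{\mathrm{lin}}(W)\geq\log q-H^*$.
\end{myprop}
\begin{proof}
Let $\rho>0$ and $\Gamma=n(H^*+\rho)$. By Chebyshev's inequality, every word is missing from the list with probability at most $2q/(n\rho^2)$. Proposition \ref{propCode} and \eqref{eqList} give linear codes of rate at least $\log q-H^*-\rho-o(1)$ whose maximal error probability tends to zero.
\end{proof}

\begin{myprop}
\label{propDisp}
If $W$ is a nondegenerate binary-input channel, then for every $\epsilon\in(0,1)$,
$$\log M_{\mathrm{lin}}(n,\epsilon)\geq n(1-H^*)+\sqrt{nV^*}\,\Phi^{-1}(\epsilon)-O(\log n).$$
\end{myprop}
\begin{proof}
The function $U$ is smooth on $(0,1)$, and $U(p^*)=V^*$. Choose a closed interval $\mathcal{I}\subset(0,1)$, with $p^*$ in its interior, on which $U\geq V^*/2$. Let $|z|\leq|\Phi^{-1}(\epsilon)|+1$. Since $\sqrt U$ is Lipschitz on $\mathcal{I}$, lemma \ref{lemH} gives a constant $c_3$ such that for all $\tau\in\mathcal{I}$,
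\begin{align*}
nH(\tau)+z\sqrt{nU(\tau)}&\leq nH^*+z\sqrt{nV^*}-cn(\tau-p^*)^2+c_3\sqrt n\,|\tau-p^*|\\
&\leq nH^*+z\sqrt{nV^*}+\frac{c_3^2}{4c}.
\end{align*}
Let $\Gamma$ be the last expression.

If $\tau\in\mathcal{I}$, the terms of $\ell(\bx,\bY)$ are uniformly bounded. By theorem \ref{theBE}, $\bx$ is missing from the list with probability at most $1-\Phi(z)+c_4/\sqrt n$, for a constant $c_4$ that depends only on $W$ and $\mathcal{I}$. If $\tau\notin\mathcal{I}$, then $H^*-H(\tau)$ is bounded away from zero, and Chebyshev's inequality bounds this probability by $O(1/n)$.

Now define $z$ by $1-\Phi(z)=\epsilon-(c_4+1)/\sqrt n$, so that $z=-\Phi^{-1}(\epsilon)+O(1/\sqrt n)$. For large $n$, every word is missing from the list with probability at most $\epsilon-\frac1n$. Proposition \ref{propCode}, with $\rho=H^*/2$, gives a linear code of maximal error probability at most $\epsilon$ and of redundancy at most $\Gamma+O(\log n)$.
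\end{proof}

We can now state our main theorem.

\begin{mythe}
\label{theMain}
For every binary-input discrete memoryless channel $W$,
$$C_{\mathrm{lin}}(W)=C_{\mathrm{cos}}(W)=1-\max_{P_X}H(X|Y).$$
If $W$ is nondegenerate and $0<\epsilon<1$, then both $\log M_{\mathrm{lin}}(n,\epsilon)$ and $\log M_{\mathrm{cos}}(n,\epsilon)$ are equal to
$$n(1-H^*)+\sqrt{nV^*}\,\Phi^{-1}(\epsilon)+O(\log n).$$
In particular, at any fixed rate above $1-H^*$, the maximal error probability of every sequence of cosets tends to one.
\end{mythe}
\begin{proof}
If the rows are equal, then $H^*=1$ and both capacities are $0$. If their supports are disjoint, then $H^*=0$ and both capacities are $1$. Otherwise, we combine theorem \ref{theConv} with propositions \ref{propAch} and \ref{propDisp}, using $M_{\mathrm{lin}}\leq M_{\mathrm{cos}}$.
\end{proof}

\begin{mycor}
For a binary-input channel, $C_{\mathrm{lin}}(W)=I(W)$ if and only if the uniform input achieves Shannon's capacity. Otherwise, $C_{\mathrm{lin}}(W)<I(W)$.
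\end{mycor}
\begin{proof}
We have $I(W)=1-H(\frac12)\geq1-H^*$. Both $H(X|Y)$ and $I(X;Y)$ are concave in $p$. Their sum $H(X)$ has derivative zero at $p=\frac12$. So one of them is maximal at $\frac12$ exactly when the other one is.
\end{proof}

\begin{myrem}
The decoder above is not efficient, but this can be repaired by concatenation \cite{Forney}. Take our code as an inner code of logarithmic length, and a Reed--Solomon code as the outer code. Whatever the message is, the inner blocks fail independently and with small probability. Thus every rate below $1-H^*$ is achieved, under maximal error, by binary linear codes with polynomial-time encoding and decoding.
\end{myrem}

\section{The case of larger fields}

For $q>2$, the induction of section 3 still works when the maximizing input is close enough to uniform. The hypothesis below compares $W$ with an erasure channel, in the manner of the ``less noisy'' order of \cite{KM}. We write $w_{\min}$ and $w_{\max}$ for the extreme values of a distribution $w$.

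\begin{mythe}
\label{theQ}
Let $W:\F_q\rightarrow\mathcal{Y}$ have pairwise different rows. Suppose that $H$ has a maximizer $w$ of full support such that, for every input distribution $v$,
\begin{equation}
\label{eqCond}
D(vW\|wW)\geq\Big(1-\frac{w_{\min}}{w_{\max}}\Big)D(v\|w).
\end{equation}
Then $C_{\mathrm{lin}}(W)=C_{\mathrm{cos}}(W)=\log q-H^*$.
\end{mythe}
\begin{proof}
Let $\varphi(u)=u\log u$ and $\alpha_x=w(x)-w_{\min}\geq0$. We first show that every $g:\F_q\rightarrow[0,\infty)$, with arithmetic mean $\bar g$, satisfies
\begin{equation}
\label{eqG}
\E\,\varphi\Big(\sum_xQ(x|Y)g(x)\Big)\geq\sum_x\alpha_x\varphi(g(x))+qw_{\min}\varphi(\bar g).
\end{equation}
This is clear if $g=0$. Multiplying $g$ by a positive constant multiplies the difference of the two sides by that constant. So we may assume that $v=wg$ is a distribution. The left side is then $D(vW\|wW)$. The right side is $D(vE\|wE)$, where the channel $E$ erases the input $x$ with probability $w_{\min}/w(x)$ and reveals it otherwise. The channel $E$ is degraded with respect to the erasure channel of erasure probability $w_{\min}/w_{\max}$. Hence $D(vE\|wE)\leq(1-w_{\min}/w_{\max})D(v\|w)$, and \eqref{eqG} follows from \eqref{eqCond}.

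Next we show by induction on $n$ that $\E\varphi(f_A(\bY))\geq0$ for every coset $A$. This is clear for $n=0$. In case (i) of lemma \ref{lemRec}, put $\xi=qQ(b|Y_n)$. By remark \ref{remEq}, $\E\varphi(\xi)=qw(b)(\log q-H^*)\geq0$. Therefore,
$$\E\varphi(f_A)=\E\xi\cdot\E\varphi(f_{\bar A})+\E f_{\bar A}\cdot\E\varphi(\xi)\geq0.$$
In case (ii), we apply \eqref{eqG} to $g(x)=f_{A_x}(\by')$ and average over $\by'$. This gives
$$\E\varphi(f_A)\geq\sum_x\alpha_x\E\varphi(f_{A_x})+qw_{\min}\E\varphi(f_{\bar A})\geq0.$$

By \eqref{eqBayes} and \eqref{eqEnt}, we conclude that $H(\bX|\bY,\bX\in A)\geq nH^*-r\log q$. If $A$ has maximal error probability $\epsilon$, Fano's inequality gives $nH^*-r\log q\leq1+\epsilon n\log q$. Thus $C_{\mathrm{cos}}(W)\leq\log q-H^*$. Proposition \ref{propAch} gives the reverse inequality for linear codes.
\end{proof}

\begin{mycor}
Let $W^0$ have positive entries and linearly independent rows, and suppose that the uniform input achieves its Shannon capacity. Then $C_{\mathrm{lin}}(W)=C_{\mathrm{cos}}(W)=\log q-H^*(W)$ for every channel $W$ on the same alphabets that is close enough to $W^0$.
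\end{mycor}
\begin{proof}
For $W^0$, both $H(X)$ and $I(X;Y)$ are stationary at the uniform input, and so is their difference $H(X|Y)$. This function is strictly concave because the entries are positive. Hence the uniform input is its only maximizer. By continuity, the maximizers $w$ for $W$ tend to the uniform distribution as $W\rightarrow W^0$.

By Pinsker's inequality and the linear independence of the rows, there is $c'>0$ such that $D(vW\|wW)\geq c'\|v-w\|_2^2$ for all $v$, $w$ and all $W$ near $W^0$. On the other hand, $D(v\|w)\leq(\log e)\|v-w\|_2^2/w_{\min}$. Since $1-w_{\min}/w_{\max}$ tends to zero, \eqref{eqCond} holds near $W^0$.
\end{proof}

Some hypothesis is necessary as soon as $q=3$.

\begin{myex}
Let $W^0:\F_3\rightarrow\{a,b\}$ map $0$ and $1$ to $a$, and $2$ to $b$. Then $H^*=1$, so $\log3-H^*\approx0.585$. The three words of the linear code $\{(x,-x):x\in\F_3\}$ produce the distinct outputs $aa$, $ab$ and $ba$. The direct powers of this code have no errors, and their rate is $\frac12\log3\approx0.792$.

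This gap is not caused by the equality of two rows. For $W$ close to $W^0$, the channel $W'(y,y'|x)=W(y|x)W(y'|-x)$ has pairwise different rows, and $H^*(W')$ is close to zero. Proposition \ref{propAch}, applied to $W'$, gives
$$C_{\mathrm{lin}}(W)\geq\tfrac12\big(\log3-H^*(W')\big)>\log3-H^*(W).$$
\end{myex}

\section{Case study}

We evaluate theorem \ref{theMain} for the Z-channel, where $0$ is received correctly and $1$ is received as $0$ with probability $\alpha\in(0,1)$.

\begin{myprop}
For the Z-channel, $C_{\mathrm{lin}}(W)=1+\log u$, where $u$ is the unique solution in $(0,1)$ of $u+u^{1/\alpha}=1$.
\end{myprop}
\begin{proof}
Let $u=Q_{p^*}(0|0)$. Then $a_0=\log\frac1u$ and $a_1=\alpha\log\frac{1}{1-u}$. Both are equal to $H^*$ by remark \ref{remEq}.
\end{proof}

For $\alpha=\frac12$, the number $1/u$ is the golden ratio, and the three capacities are all different:
\begin{center}
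\begin{tabular}{lll}
\hline
Unrestricted codes & $\log\frac54$ & $\approx0.3219$\\
Linear codes, average error & $\frac32-\frac34\log3$ & $\approx0.3113$\\
Linear codes, maximal error & $\log(\sqrt5-1)$ & $\approx0.3058$\\
\hline
\end{tabular}
\end{center}

The effect on the redundancy is larger at low noise. As $\alpha\rightarrow0$, the equation for $u$ gives $H^*\sim\alpha\log\frac1\alpha$, whereas $1-I(W)\sim\frac\alpha2\log\frac1\alpha$. So protecting every message doubles the number of parity checks. To first order, a linear code then needs as much redundancy on the Z-channel as on a binary symmetric channel with crossover probability $\alpha$.

\section{Conclusion}

On a binary-input channel, the maximal-error capacity of linear codes and of their cosets is $1-\max H(X|Y)$. The strong converse holds, and the dispersion is the variance of the log-posterior under the maximizing input. The converse applies to every family of binary linear codes, with any shift and any decoder.

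We have not determined the capacity for all channels over larger fields. The formula $\log q-H^*$ is a lower bound when the rows are pairwise different, and it is exact under the hypothesis of theorem \ref{theQ}. The ternary example shows that a short inner code can beat it, and it remains open whether a single-letter formula exists in general. The reliability function of linear codes under maximal error is also open, even for binary inputs.

\end{document}
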